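\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\pf}{p_{\mathrm f}}
\newcommand{\Wn}{W^{1,2}_{\bn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} \textit{#2.}}

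\begin{document}

\title[Pore pressure-activated flows without truncation]
{Unsteady flows of pore pressure-activated granular materials:
an existence proof without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abbatiello, Bul\'{\i}\v{c}ek, Los,
M\'alek and Sou\v{c}ek on the existence of weak solutions, for large data and
long times, to a three-dimensional model of water-saturated granular materials
with stick-slip boundary conditions. The velocity is not an admissible test
function in space-time, and for this reason earlier proofs truncate it. Its value
at almost any fixed time is admissible, however, and by the convexity of the
kinetic energy this is enough for Minty's argument. A single Galerkin limit then
gives the constitutive equations in the bulk and on the boundary together.
\end{abstract}

\maketitle

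\section{Introduction}

This note concerns a model of a granular solid whose pores are filled with water.
It was derived in \cite{ALMS} and generalized in \cite{ABLMS}. Let $T>0$, let
$\Om\subset\R^3$ be a bounded domain with outer normal $\bn$, and put
$Q:=(0,T)\times\Om$ and $\Sigma:=(0,T)\times\pa\Om$. In the normalized form fixed
in \cite[Section~2]{ABLMS}, the velocity $\bv$, the total pressure $p$ and the
pore pressure $\pf$ solve
\begin{equation}\label{system}
\begin{aligned}
\diver\bv&=0,\\
\pa_t\bv+\diver(\bv\otimes\bv)&=\diver\bS-\nabla p+\bb,\\
\pa_t\pf+\bv\cdot\nabla\pf&=\Delta\pf-\diver\bb+\bv\cdot\nabla p_s
\end{aligned}
\qquad\text{in }Q,
\end{equation}
where the force $\bb$ and the lithostatic pressure $p_s$ are given. The stress
$\bS$ is tied to the symmetric gradient $\bD\bv$ through the yield stress
$\tau(\pf):=(p_s-\pf)^+$:
\begin{equation}\label{bulk}
\bS=\bZ+(|\bD\bv|-\delta_*)^+\frac{\bD\bv}{|\bD\bv|},\qquad
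(|\bZ|-\tau(\pf))^++\bigl|\,|\bD\bv|\bZ-\tau(\pf)\bD\bv\bigr|=0 .
\end{equation}
On $\Sigma$ we require $\bv\cdot\bn=0$, the natural boundary condition for $\pf$,
and a stick-slip relation between the tangential velocity $\bv_\tau$ and
$\bs:=-(\bS\bn)_\tau$:
\begin{equation}\label{wall}
\bs=\bz+(|\bv_\tau|-\beta_*)^+\frac{\bv_\tau}{|\bv_\tau|},\qquad
(|\bz|-s_*)^++\bigl|\,|\bv_\tau|\bz-s_*\bv_\tau\bigr|=0 .
\end{equation}
Here $\delta_*,\beta_*,s_*\ge0$ are constants, and $\xi/|\xi|:=0$ for $\xi=0$.
The initial values of $\bv$ and $\pf$ are $\bv_0$ and $p_0$.

The main result of \cite{ABLMS}, restated as Theorem~\ref{main} below, is that
this problem has a weak solution. The difficulty is to show that the limit of
approximate solutions satisfies \eqref{bulk}. Minty's method \cite{Minty}, in its
usual form, needs the energy equality for the limit. That equality is not
available, because the convective term prevents the use of $\bv$ as a test
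function.

The established remedy is to test with a truncation of $\bv^n-\bv$, where $\bv^n$
are the approximations. The $L^\infty$-truncation \cite{FMS,BMR,Wolf} is the one
used in \cite{ALMS,ABLMS}. It does not preserve incompressibility, so the
approximate pressures must be constructed and decomposed. One then selects
suitable truncation levels, proves almost everywhere convergence of the
monotonicity defect, and applies Minty's method on sets given by Egorov's theorem.
The Lipschitz truncation \cite{DRW,BDS} reaches a wider class of fluids (see
\cite{BMM}) at the price of a more delicate construction. The Galerkin method
alone has been used for three-dimensional Bingham flows in \cite{CCL}, where it
leads to a variational inequality.

Our aim is to prove the theorem with no truncation. For almost every $t_0$, the
\emph{time-independent} field $\bv(t_0)$ is an admissible test function, and
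\begin{equation}\label{convex}
(\bv(t)-\bv(t_0),\bv(t_0))\le\tfrac12\|\bv(t)\|_2^2-\tfrac12\|\bv(t_0)\|_2^2 .
\end{equation}
The left-hand side is given by the limit equation. The right-hand side is bounded
from above by the energy identity of the approximations and by monotonicity.
Dividing by $t-t_0$ and letting $t\downarrow t_0$ produces Minty's inequality at
the time $t_0$. Consequently one level of approximation suffices, in place of the
two in \cite{ABLMS}. The convective term is not cut off, no compactness of traces
is needed, and the pressure is constructed only once, after everything else has
been proved.

The ingredients are classical. Differentiating an inequality such as
\eqref{convex} is the device behind the chain rule for convex functionals in
\cite[Lemme~3.3]{Brezis}. It is also close to the argument showing that a
nonlinear semigroup solves its equation wherever it is differentiable \cite{CL}.
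Arguments at fixed times occur in the theory of pseudo-monotone evolution
equations (see \cite{KR}), in settings where the solution is an admissible test
function. The Galerkin scheme is that of Hopf \cite{Hopf}. The regularization of
\eqref{bulk}--\eqref{wall}, the a priori estimates and the form of the splitting
$p=p_1+p_2$ follow \cite{BMR,ALMS,ABLMS}, although no result of these papers is
used. What appears to be new is the use of \eqref{convex} in place of truncation.

\section{Preliminaries and main result}

We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q(\Om)$ and
$W^{k,q}(\Om)$, and $(\cdot,\cdot)$ for the integral over $\Om$ of a scalar
product. Let
\[
\Wn:=\{\bw\in W^{1,2}(\Om)^3:\ \bw\cdot\bn=0\text{ on }\pa\Om\},\qquad
V:=\{\bw\in\Wn:\ \diver\bw=0\},
\]
and let $H$ be the closure of $V$ in $L^2(\Om)^3$. Thus $V$ and $H$ are the usual
spaces $W^{1,2}_{\bn,\diver}$ and $L^2_{\bn,\diver}$, and $V\subset H\subset V^*$.
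For scalar and vector functions alike we put
$\cE:=L^\infty(0,T;L^2(\Om))\cap L^2(0,T;W^{1,2}(\Om))$.

\begin{thm}[{\cite[Theorem 2.1]{ABLMS}}]\label{main}
Let $\Om$ be of class $C^{1,1}$, let $T>0$, and let
\[
\bv_0\in H,\qquad p_0\in L^2(\Om),\qquad \bb\in L^2(Q)^3,\qquad p_s\in L^5(Q).
\]
Then there are $\bv$, $\pf$, $p=p_1+p_2$, $\bS$ and $\bs$ with
\begin{align*}
&\bv\in L^\infty(0,T;H)\cap L^2(0,T;V),
&&\pa_t\bv\in\bigl(L^2(0,T;\Wn)\cap L^5(Q)^3\bigr)^*,\\
&\pf\in\cE, &&\pa_t\pf\in\bigl(L^4(0,T;W^{1,2}(\Om))\bigr)^*,\\
&p_1\in L^2(Q), &&p_2\in L^{5/4}(0,T;W^{1,5/4}(\Om)),\\
&\bS\in L^2(Q)^{3\times3}, &&\bs\in L^{8/3}(\Sigma)^3,
\end{align*}
that have the following properties. For all $\bw\in L^2(0,T;\Wn)\cap L^5(Q)^3$,
\begin{equation}\label{weakv}
\int_0^T\!\langle\pa_t\bv,\bw\rangle+\int_Q\bS:\bD\bw
-\int_0^T\!(\bv\otimes\bv,\bD\bw)+\int_\Sigma\bs\cdot\bw_\tau
=\int_Q(\bb\cdot\bw+p_1\diver\bw-\nabla p_2\cdot\bw).
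\end{equation}
For all $z\in L^4(0,T;W^{1,2}(\Om))$,
\begin{equation}\label{weakp}
\int_0^T\!\langle\pa_t\pf,z\rangle+\int_Q(\nabla\pf-\pf\bv)\cdot\nabla z
=\int_Q(\bb-p_s\bv)\cdot\nabla z .
\end{equation}
Relation \eqref{bulk} holds a.e.\ in $Q$, relation \eqref{wall} holds a.e.\ on
$\Sigma$, and
\begin{equation}\label{init}
\lim_{t\to0+}\bigl(\|\bv(t)-\bv_0\|_2+\|\pf(t)-p_0\|_2\bigr)=0 .
\end{equation}
\end{thm}

We use the following standard facts.

\smallskip\noindent{\bf Embeddings.}
Korn's inequality reads $\|\bw\|_{1,2}\le C(\|\bw\|_2+\|\bD\bw\|_2)$. The embedding
$W^{1,2}(\Om)\subset L^6(\Om)$ and interpolation give
\begin{equation}\label{emb}
\cE\hookrightarrow L^{10/3}(Q)\cap L^{8/3}(0,T;L^4(\Om)).
\end{equation}
The trace theorem $W^{1,1}(\Om)\to L^1(\pa\Om)$, applied to $|u|^{8/3}$, yields
$\int_{\pa\Om}|u|^{8/3}\le C\|u\|_{10/3}^{5/3}\|u\|_{1,2}$. Hence functions in
$\cE$ have traces in $L^{8/3}(\Sigma)$.

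\smallskip\noindent{\bf Convective terms.}
For $\bu\in V$, $\bw\in W^{1,2}(\Om)^3$ and $z\in W^{1,2}(\Om)$, integration by
parts gives
\begin{equation}\label{conv}
(\bu\otimes\bu,\bD\bw)=-(\bu\cdot\nabla\bu,\bw),\qquad
(\bu\otimes\bu,\bD\bu)=0,\qquad (z\bu,\nabla z)=0 .
\end{equation}
By \eqref{emb}, $\bv\cdot\nabla\bv\in L^{5/4}(Q)^3$ whenever $\bv\in\cE$. So the
third term in \eqref{weakv} is well defined.

\smallskip\noindent{\bf Compactness} (Aubin--Lions; \cite[Corollary~4]{Simon}).
Let $(X,X_0)$ be $(V,H)$ or $(W^{1,2}(\Om),L^2(\Om))$. If a sequence is bounded in
$L^\infty(0,T;X_0)\cap L^2(0,T;X)$ and its time derivatives are bounded in
$L^{4/3}(0,T;X^*)$, then it is relatively compact in $L^2(0,T;X_0)$ and in
$C([0,T];X^*)$.

\smallskip\noindent{\bf The Neumann problem.}
Let $\Om$ be of class $C^{1,1}$, and let $L^2_0$ consist of the functions in
$L^2(\Om)$ with zero mean.
\begin{itemize}
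\item[(N1)] The Laplacian is an isomorphism from
$\Phi:=\{\varphi\in W^{2,2}(\Om)\cap L^2_0:\nabla\varphi\cdot\bn=0\text{ on }\pa\Om\}$
onto $L^2_0$; see \cite[Chapter~2]{Grisvard}.
\item[(N2)] For each $\bg\in L^{5/4}(\Om)^3$ there is exactly one
$\pi\in W^{1,5/4}(\Om)$ with zero mean such that
$(\nabla\pi,\nabla\varphi)=(\bg,\nabla\varphi)$ for all $\varphi\in W^{1,5}(\Om)$.
Moreover, $\|\pi\|_{1,5/4}\le C\|\bg\|_{5/4}$; see \cite{SS}.
\end{itemize}

\section{Attainment of the constitutive equations}

The following lemma takes the place of truncation.

\begin{lem}\label{key}
Let $\bv\in L^2(0,T;V)$ with $\pa_t\bv\in L^1(0,T;V^*)$, and let $f\in L^1(0,T)$.
Suppose that
\[
\tfrac12\|\bv(t)\|_2^2-\tfrac12\|\bv(t_0)\|_2^2\le\int_{t_0}^tf
\]
for all $t_0<t$ in a set $J\subset(0,T)$ of full measure. Then
$\langle\pa_t\bv(t),\bv(t)\rangle\le f(t)$ for a.e.\ $t$.
\end{lem}

\begin{proof}
After removing a null set from $J$, we may assume that on $J$ the function $\bv$
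takes values in $V$ and agrees with its absolutely continuous $V^*$-valued
representative. Let $t_0\in J$ be a Lebesgue point of both $f$ and $\pa_t\bv$.
Inequality \eqref{convex} holds because its two sides differ by
$\frac12\|\bv(t)-\bv(t_0)\|_2^2$. Hence, for $t\in J$ with $t>t_0$,
\[
\Bigl\langle\int_{t_0}^t\pa_t\bv,\ \bv(t_0)\Bigr\rangle
=(\bv(t)-\bv(t_0),\bv(t_0))\le\int_{t_0}^tf .
\]
Divide by $t-t_0$ and let $t\downarrow t_0$ within $J$.
\end{proof}

Since \eqref{bulk} and \eqref{wall} have the same form, we treat them as one
relation. Let
\[
Y:=L^2(\Om;\R^{3\times3}_{\rm sym})\times L^2(\pa\Om;\R^3),\qquad
L\bw:=(\bD\bw,\bw_\tau).
\]
Then $L:\Wn\to Y$ is linear and bounded. We regard elements of $L^2(0,T;Y)$ as
functions on $M:=Q\cup\Sigma$, where $Q$ carries the volume measure and $\Sigma$
the surface measure. Put $c:=\delta_*$ on $Q$ and $c:=\beta_*$ on $\Sigma$. For
$a\ge0$ and $\varepsilon\ge0$ define
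\[
F_\varepsilon(a,\xi):=\Bigl(\frac{a|\xi|}{|\xi|+\varepsilon}+(|\xi|-c)^+\Bigr)
\frac{\xi}{|\xi|}\quad\text{for }\xi\neq0,\qquad F_\varepsilon(a,0):=0 .
\]
With $\sigma=(\bS,\bs)$ and $a=(\tau(\pf),s_*)$, relations \eqref{bulk} and
\eqref{wall} say precisely that
\begin{equation}\label{law}
\sigma=F_0(a,L\bv)\ \text{ where }L\bv\ne0,\qquad
|\sigma|\le a\ \text{ where }L\bv=0 .
\end{equation}

We have $F_\varepsilon(a,\xi)=g(|\xi|)\xi/|\xi|$ with $g$ nondecreasing and
$g(0)=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mon}
(F_\varepsilon(a,\xi)-F_\varepsilon(a,\eta))\cdot(\xi-\eta)
\ge(g(|\xi|)-g(|\eta|))(|\xi|-|\eta|)\ge0 .
\end{equation}
Directly from the definition,
\begin{gather}
|F_\varepsilon(a,\xi)|\le a+|\xi|,\qquad
F_\varepsilon(a,\xi)\cdot\xi\ge(|\xi|-c)|\xi|\ge\tfrac12|\xi|^2-\tfrac12c^2,
\label{growth}\\
|F_{1/n}(a',\eta)-F_0(a,\eta)|\le|a'-a|+\frac{a}{1+n|\eta|}\,\chi_{\{\eta\ne0\}} .
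\label{approx}
\end{gather}

\begin{prop}\label{ident}
Let $0\le a^n\to a$ in $L^2(M)$, let $\bv^n\in C([0,T];H)\cap L^2(0,T;V)$, and put
$\sigma^n:=F_{1/n}(a^n,L\bv^n)$. Assume that
\begin{itemize}
\item[(i)] $\bv^n\rightharpoonup\bv$ in $L^2(0,T;V)$,
$\sigma^n\rightharpoonup\sigma$ in $L^2(0,T;Y)$, and $\bv^n(t)\to\bv(t)$ in $H$
for all $t$ in a set $J$ of full measure;
\item[(ii)] $\frac12\|\bv^n(t)\|_2^2-\frac12\|\bv^n(t_0)\|_2^2
=\int_{t_0}^t\bigl[(\bb,\bv^n)-(\sigma^n,L\bv^n)_Y\bigr]$ for all $t_0<t$;
\item[(iii)] $\pa_t\bv\in L^1(0,T;V^*)$, and
$\langle\pa_t\bv,\bv\rangle=(\bb,\bv)-(\sigma,L\bv)_Y$ at almost every time.
\end{itemize}
Then \eqref{law} holds a.e.\ in $M$.
\end{prop}

\begin{proof}
Fix $\eta\in L^2(0,T;Y)$. By \eqref{mon},
\[
(\sigma^n,L\bv^n)_Y\ge(\sigma^n,\eta)_Y+(F_{1/n}(a^n,\eta),L\bv^n-\eta)_Y .
\]
By \eqref{approx} and dominated convergence, $F_{1/n}(a^n,\eta)\to F_0(a,\eta)$
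strongly in $L^2(0,T;Y)$. We insert the last inequality into (ii) and let
$n\to\infty$, using (i). For $t_0<t$ in $J$ this gives
\begin{equation}\label{en}
\tfrac12\|\bv(t)\|_2^2-\tfrac12\|\bv(t_0)\|_2^2\le\int_{t_0}^tf,\qquad
f:=(\bb,\bv)-(\sigma,\eta)_Y-(F_0(a,\eta),L\bv-\eta)_Y ,
\end{equation}
and $f\in L^1(0,T)$. By Lemma~\ref{key} and (iii),
$(\bb,\bv)-(\sigma,L\bv)_Y\le f$ at almost every time. After rearranging and
integrating over $(0,T)$, we arrive at
\begin{equation}\label{minty}
\int_M(\sigma-F_0(a,\eta))\cdot(L\bv-\eta)\ge0\qquad
\text{for every }\eta\in L^2(0,T;Y).
\end{equation}

Let $B\subset M$ be the set where \eqref{law} fails, and put
$\zeta:=(\sigma-F_0(a,L\bv))\chi_B$. The choice $\eta=L\bv+\lambda\zeta$ with
$0<\lambda<1$ in \eqref{minty} gives
\[
\int_B\bigl(\sigma-F_0(a,L\bv+\lambda\zeta)\bigr)\cdot\zeta\le0 .
\]
Let $\lambda\to0$. At points of $B$ where $L\bv\ne0$, the integrand tends to
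$|\zeta|^2>0$. At points of $B$ where $L\bv=0$, we have $\zeta=\sigma$ and
$|\sigma|>a$, and the integrand tends to $|\sigma|(|\sigma|-a)>0$. Dominated
convergence applies by \eqref{growth}. Hence $B$ is a null set.
\end{proof}

\section{Approximations}

The embedding $V\subset H$ is compact and dense. By the spectral theorem, $H$ has
an orthonormal basis $\{\bw^j\}$ that is also an orthogonal basis of $V$.
Likewise, $L^2(\Om)$ has an orthonormal basis $\{z^j\}$ that is an orthogonal
basis of $W^{1,2}(\Om)$. Let $V_n$ and $W_n$ be the spans of the first $n$
elements of these bases. The $L^2$-orthogonal projections $P_n:H\to V_n$ and
$\Pi_n:L^2(\Om)\to W_n$ do not increase the norms of $V$ and $W^{1,2}(\Om)$,
respectively.

We seek $\bv^n(t)\in V_n$ and $\pf^n(t)\in W_n$ with $\bv^n(0)=P_n\bv_0$,
$\pf^n(0)=\Pi_np_0$ and
\begin{align}
(\pa_t\bv^n,\bw)-(\bv^n\otimes\bv^n,\bD\bw)+(\sigma^n,L\bw)_Y&=(\bb,\bw)
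&&\text{for all }\bw\in V_n,\label{galv}\\
(\pa_t\pf^n,z)+(\nabla\pf^n-\pf^n\bv^n,\nabla z)&=(\bb-p_s\bv^n,\nabla z)
&&\text{for all }z\in W_n,\label{galp}
\end{align}
where $\sigma^n:=F_{1/n}(a^n,L\bv^n)$ and $a^n:=(\tau(\pf^n),s_*)$. Below, $C$ is
independent of $n$ and $t$, and $Q_t:=(0,t)\times\Om$.

\begin{prop}\label{gal}
For each $n$, this problem has an absolutely continuous solution on $[0,T]$. It
satisfies hypothesis {\rm(ii)} of Proposition~\ref{ident}, and
\begin{gather}
\|\bv^n\|_{\cE}+\|\pf^n\|_{\cE}+\|p_s\bv^n\|_{L^2(Q)}+\|\sigma^n\|_{L^2(0,T;Y)}\le C,
\label{b1}\\
\|\pa_t\bv^n\|_{L^{4/3}(0,T;V^*)}+\|\pa_t\pf^n\|_{L^{4/3}(0,T;W^{1,2}(\Om)^*)}\le C,
\label{b2}\\
\|\bv^n(t)\|_2^2\le\|\bv_0\|_2^2+\omega(t),\qquad
\|\pf^n(t)\|_2^2\le\|p_0\|_2^2+\omega(t),\label{b3}
\end{gather}
where $\omega(t):=C\bigl(t+\|\bb\|_{L^2(Q_t)}^2+\|p_s\|_{L^5(Q_t)}^2\bigr)$.
\end{prop}

\begin{proof}
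Equations \eqref{galv}--\eqref{galp} form a system of ordinary differential
equations. Its right-hand side is measurable in $t$ and continuous in the
unknowns. On bounded sets of unknowns it is dominated by a multiple of
$1+\|\bb(t)\|_2+\|p_s(t)\|_5$. Carath\'eodory's theorem gives a local solution,
and the estimates below, which hold on any interval of existence, extend it to
$[0,T]$.

Take $\bw=\bv^n$ in \eqref{galv}. By \eqref{conv} we obtain (ii), and then
\eqref{growth} yields
\[
\frac{d}{dt}\|\bv^n\|_2^2+\|L\bv^n\|_Y^2\le C+\|\bb\|_2^2+\|\bv^n\|_2^2 .
\]
The inequalities of Gronwall and Korn bound $\bv^n$ in $\cE$, and the first part
of \eqref{b3} follows by integration. By H\"older's inequality and \eqref{emb},
\[
\|p_s\bv^n\|_{L^2(Q_t)}\le\|p_s\|_{L^5(Q_t)}\|\bv^n\|_{L^{10/3}(Q_t)}
\le C\|p_s\|_{L^5(Q_t)} .
\]
Next take $z=\pf^n$ in \eqref{galp}. By \eqref{conv} and Young's inequality,
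\[
\frac{d}{dt}\|\pf^n\|_2^2+\|\nabla\pf^n\|_2^2\le\|\bb-p_s\bv^n\|_2^2 .
\]
This bounds $\pf^n$ in $\cE$ and gives the second part of \eqref{b3}. The bound on
$\sigma^n$ follows from $|\sigma^n|\le a^n+|L\bv^n|$.

Finally, test \eqref{galv} with $P_n\bw$ and \eqref{galp} with $\Pi_nz$, for
arbitrary $\bw\in V$ and $z\in W^{1,2}(\Om)$. We get
\begin{align*}
\|\pa_t\bv^n\|_{V^*}&\le C\bigl(\|\bv^n\|_4^2+\|\sigma^n\|_Y+\|\bb\|_2\bigr),\\
\|\pa_t\pf^n\|_{W^{1,2}(\Om)^*}&\le\|\nabla\pf^n\|_2+\|\pf^n\|_4\|\bv^n\|_4
+\|\bb-p_s\bv^n\|_2 ,
\end{align*}
so \eqref{b2} follows from \eqref{b1} and \eqref{emb}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\step{1}{The limit $n\to\infty$}
By \eqref{b1}, \eqref{b2} and the Aubin--Lions lemma, we can pass to a subsequence
with the following properties. The functions $\bv^n$, $\pf^n$, their time
derivatives and $\sigma^n$ converge weakly or weakly-$*$, in the spaces appearing
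in \eqref{b1}--\eqref{b2}, to $\bv$, $\pf$, their time derivatives and some
$\sigma=:(\bS,\bs)$. Moreover,
\begin{equation}\label{strong}
\begin{aligned}
\bv^n&\to\bv&&\text{in }L^2(0,T;H)\text{ and in }C([0,T];V^*),\\
\pf^n&\to\pf&&\text{in }L^2(Q)\text{ and in }C([0,T];W^{1,2}(\Om)^*),
\end{aligned}
\end{equation}
and $\bv^n(t)\to\bv(t)$ in $H$ for a.e.\ $t$.

The products $\bv^n\otimes\bv^n$, $\pf^n\bv^n$ and $p_s\bv^n$ converge in $L^1(Q)$
to $\bv\otimes\bv$, $\pf\bv$ and $p_s\bv$. They are bounded in
$L^{4/3}(0,T;L^2(\Om))$, so they also converge weakly in that space. We can
therefore pass to the limit in \eqref{galv} and \eqref{galp}, in the sense of
distributions on $(0,T)$, for each fixed $\bw^j$ and $z^j$. These functions are
countably many and span dense subspaces. Hence, for all $t$ outside a single null
set,
\begin{align}
\langle\pa_t\bv,\bw\rangle-(\bv\otimes\bv,\bD\bw)+(\sigma,L\bw)_Y&=(\bb,\bw)
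&&\text{for all }\bw\in V,\label{limv}\\
\langle\pa_t\pf,z\rangle+(\nabla\pf-\pf\bv,\nabla z)&=(\bb-p_s\bv,\nabla z)
&&\text{for all }z\in W^{1,2}(\Om).\label{limp}
\end{align}
Each term of \eqref{limp} defines an element of
$L^{4/3}(0,T;W^{1,2}(\Om)^*)=(L^4(0,T;W^{1,2}(\Om)))^*$. This proves \eqref{weakp}.

\step{2}{Attainment of the initial conditions}
By \eqref{b3} and \eqref{strong}, $\bv^n(t)\rightharpoonup\bv(t)$ in $H$ for every
$t$. Thus $\bv(0)=\bv_0$ and $\|\bv(t)\|_2^2\le\|\bv_0\|_2^2+\omega(t)$. Being
bounded in $H$ and continuous in $V^*$, the function $\bv$ is weakly continuous in
$H$. Therefore
\[
\|\bv(t)-\bv_0\|_2^2\le2(\bv_0-\bv(t),\bv_0)+\omega(t)\to0\qquad\text{as }t\to0+ .
\]
The same argument applies to $\pf$, which proves \eqref{init}.

\step{3}{Attainment of the constitutive equations}
Put $a:=(\tau(\pf),s_*)$. Since $|\tau(\pf^n)-\tau(\pf)|\le|\pf^n-\pf|$, we have
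$a^n\to a$ in $L^2(M)$. Hypotheses (i) and (ii) of Proposition~\ref{ident} were
verified in Step~1 and in Proposition~\ref{gal}. For a.e.\ $t$ we have
$\bv(t)\in V$, so we may take $\bw=\bv(t)$ in \eqref{limv} at that time. The
convective term vanishes by \eqref{conv}, and we obtain (iii). Hence \eqref{law}
holds, which is \eqref{bulk} and \eqref{wall}. In particular
$|\bs|\le s_*+|\bv_\tau|$, so $\bs\in L^{8/3}(\Sigma)^3$.

\step{4}{The pressure}
For a.e.\ $t$, define $p_1(t)\in L^2_0$ by (N1) and the Riesz theorem, and
$p_2(t)\in W^{1,5/4}(\Om)$ by (N2), so that
\begin{equation}\label{pres}
(p_1,\Delta\varphi)=(\sigma,L\nabla\varphi)_Y-(\bb,\nabla\varphi),\qquad
(\nabla p_2,\nabla\varphi)=-(\bv\cdot\nabla\bv,\nabla\varphi)
\qquad\text{for all }\varphi\in\Phi .
\end{equation}
Here we used $\Phi\subset W^{1,5}(\Om)$. The maps $(\sigma(t),\bb(t))\mapsto p_1(t)$
and $(\bv\cdot\nabla\bv)(t)\mapsto p_2(t)$ are linear, bounded and independent of
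$t$. Hence $p_1\in L^2(Q)$ and $p_2\in L^{5/4}(0,T;W^{1,5/4}(\Om))$. The formula
\[
\langle R,\bw\rangle:=(\bb,\bw)-(\sigma,L\bw)_Y+(p_1,\diver\bw)
-(\bv\cdot\nabla\bv+\nabla p_2,\bw),\qquad\bw\in\Wn,
\]
thus defines
\[
R\in L^2(0,T;(\Wn)^*)+L^{5/4}(Q)^3\subset\bigl(L^2(0,T;\Wn)\cap L^5(Q)^3\bigr)^* .
\]

We claim that $\frac{d}{dt}(\bv,\bw)=\langle R,\bw\rangle$, in the sense of
distributions on $(0,T)$, for every $\bw\in\Wn$. If $\bw\in V$, both pressure
terms vanish, and the claim is \eqref{limv} combined with \eqref{conv}. If
$\bw=\nabla\varphi$ with $\varphi\in\Phi$, then $(\bv,\bw)=0$, and
$\langle R,\bw\rangle=0$ by \eqref{pres}. Every $\bw\in\Wn$ is a sum of two such
fields: by (N1) we can solve $\Delta\varphi=\diver\bw$ in $\Phi$, and then
$\bw-\nabla\varphi\in V$. This proves the claim.

Consequently the time derivative of $\bv$, regarded as a function with values in
$(\Wn)^*$, equals $R$. It therefore lies in the asserted space, and in view of
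\eqref{conv} the identity $\pa_t\bv=R$ is \eqref{weakv}. This completes the proof.
\qed

\begin{rem}
The $C^{1,1}$ regularity of $\Om$ is used only in Step~4; Steps 1--3 are valid on
Lipschitz domains. Also, the choice $\eta=L\bv$ in \eqref{en} shows that the
solution satisfies the energy inequality between any two times in a set of full
measure. The energy equality is neither used nor asserted.
\end{rem}

\begin{rem}
A second result, for power-law growth $q>6/5$, is stated without proof in
\cite[Theorem~2.2]{ABLMS}, and we do not treat it here. Lemma~\ref{key} needs
$\pa_t\bv(t)$ to act on $\bv(t)$ at almost every fixed time. The Sobolev embedding
guarantees this only for $q\ge9/5$.
\end{rem}

\end{document}
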